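\def\VEV#1{\left\langle\,#1\,\right\rangle}
\def\rf#1{(\ref{#1})}

\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Density of a tracer cloud in a single sample of a dislocated
lamellar system}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A tracer confined to the layers of a lamellar system changes layer by
winding around screw dislocations.  After averaging over the
dislocations, the mean square layer number is known to grow like $T^2$
if they carry a net charge and like $T\log T$ if they do not.  We
determine the probability of finding the tracer at a given site of a
given layer in one frozen sample.  For independent dislocations on a
lattice we prove a formula which covers both regimes and the crossover
between them.  Relative to the peak density, its error is the inverse
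aspect ratio of the cloud up to logarithms, and no formula independent
of the sample has a better exponent.  We also treat neutral samples
with disordered hopping rates.  There the coefficient of $T\log T$ is
fixed exactly by the dislocation density and the determinant of the
in-plane diffusion tensor.
\end{abstract}

\maketitle

In lamellar phases of copolymers and lipids a molecule moves far more
easily along the layers than through them \cite{hamersky,wassall}.
Screw dislocations open another route, since they join the layers into
one connected sheet.  A tracer which goes around a closed loop in the
plane arrives $n$ layers higher, where $n$ is the sum of the
dislocation charges weighted by the winding numbers of the loop.
Gurarie and Lobkovsky \cite{GL} found that the variance of $n$,
averaged over walks and dislocations, grows like $T^2$ when one sign
of charge prevails and like $T\log T$ in a neutral system.  In the
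first case they also found the distribution of $n$, after replacing
the dislocations by their mean density.

The neutral variance is proportional to the integral of the squared
winding number, known as the Amperean area.  Its logarithmic
divergence was proved by Werner \cite{werner}.  The sharpest result is
due to Sauzedde \cite{sauzedde1}, who obtained the mean of the
mollified Amperean area up to a vanishing error and proved that its
fluctuations converge.  For Gaussian charges this implies a Gaussian
limit for the disorder averaged law of $n$.  Point cores lead to Cauchy
laws \cite{desbois,sauzedde2}, again after an average over the defects.
The same logarithm renormalizes the Laplacian in a white noise magnetic
field \cite{morin}.  For a uniform charge the problem is a walk on the
Heisenberg group, where a local limit theorem is known
\cite{alexopoulos}.  A central limit theorem at fixed disorder is
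available for the related model in which charges are weighted by
occupation times in place of winding numbers \cite{scenery}.

An experiment, however, is done on one sample and measures a density.
A disorder average need not describe a typical sample, and a limit law
does not give the population of an individual layer.  In this letter
we find the density itself, site by site and layer by layer, in almost
every sample.  To our knowledge no such quenched local limit theorem
has been obtained for this problem in either regime.

We use the regularization proposed in Ref.~\cite{GL}, a walk whose step
is the core size.  The tracer starts at the origin of $\mathbb Z^2$ and
crosses a bond $e$ at rate $\omega_e/2$ in either direction.  The
plaquettes $p$ carry independent charges $q_p=1,-1,0$ with
probabilities $f_+$, $f_-$ and $1-f$, where $f=f_++f_-$.  Their mean is
$m=f_+-f_-$ and their variance is $v=f-m^2$.  For each site $x$ fix a
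shortest lattice path $\gamma_x$ from $0$ to $x$ which stays within
distance 2 of the straight segment.  A walk ending at $x$ is closed by
going back along $\gamma_x$.  Its layer number is $n=\sum_pq_p\nu_p$,
where $\nu_p$ is the winding number of the loop around $p$.  We seek the
probability $P(x,n,T)$ of being at site $x$ of layer $n$ at time $T$ in
a given sample.  Overbars denote averages over samples and brackets
averages over walks.

The height of the cloud in layers and its aspect ratio will be of order
\begin{equation}
  S=|m|T+\sqrt{T\log T},\qquad \rho=S/\sqrt T ,
\end{equation}
and its peak density of order $1/TS$.  We have results in two settings.

In the first the rates are uniform, $\omega_e=1$, which is $D=2$ in the
notation of Ref.~\cite{GL}.  Let
\begin{equation}
  \label{eq:levy}
  \mathcal M_b(x,t)=\frac{b}{4\pi\sinh(bt/2)}
  \exp\Big[-\frac{b|x|^2}{4}\coth\frac{bt}{2}\Big]
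\end{equation}
be L\'evy's kernel for the signed area \cite{levy}.  With
$\sigma=vT\log T/4\pi$ put
\begin{equation}
  \label{eq:P0}
  P_0(x,n,T)=\int_{-\infty}^{\infty}\frac{d\theta}{2\pi}\,
  e^{-in\theta-\sigma\theta^2/2}\mathcal M_{m\theta}(x,T).
\end{equation}
We prove that for every $v_0>0$ there is a constant $C$ such that,
whenever $v\ge v_0$ and $T\ge C$,
\begin{equation}
  \label{eq:main1}
  TS\,\sup_{x,n}|P-P_0|\le C\,\frac{(\log\rho)^C}{\rho}
\end{equation}
outside a set of samples of probability $C\rho^{-4}$.  The bound is
uniform in $m$, so it includes the crossover.  For fixed $f_\pm$ it
holds at all sufficiently large times in almost every sample.  The
power of $\rho$ is optimal.  If $P_0$ is replaced by any nonrandom
function, then for every $\delta>0$ and large $T$ the left side of
\rf{eq:main1} exceeds $\rho^{-1-\delta}$ with probability bounded away
from zero.

In the second setting $f_+=f_->0$ and the rates are random, with
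$0<\omega_-\le\omega_e\le\omega_+$.  They may depend on the positions
of the dislocations, so the tracer can for instance slow down near the
cores.  We assume that the field $(|q_p|,\omega_e)$ is stationary and
ergodic, and that the signs of the charges are independent of it.  Let
$\Sigma T$ be the asymptotic covariance matrix of the in-plane
displacement.  We prove that in almost every sample
\begin{gather}
  \label{eq:main2}
  P=\frac{e^{-x\cdot\Sigma^{-1}x/2T}}{2\pi T\sqrt{\det\Sigma}}\,
  \frac{e^{-n^2/2\sigma}}{\sqrt{2\pi\sigma}}+o\Big(\frac1{TS}\Big),\\
  \label{eq:sigma}
  \sigma=\frac{f\sqrt{\det\Sigma}}{4\pi}\,T\log T ,
\end{gather}
uniformly in $x$ and $n$.

The mechanism is the same in both settings.  The Fourier transform of
$P$ in $n$ is the heat kernel of a particle in the magnetic field
$\theta q_p$.  For $|\theta|\gg1/S$ the field opens a gap which
suppresses the kernel.  For smaller $\theta$ its random part acts only
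as a constant shift of the energy, because the vector potential has a
small stream function.

We turn to the derivation, treating the two settings together for as
long as possible.  Throughout $T$ is large, and $C,c$ are positive
constants depending only on $v_0$ and $\omega_\pm$.  Note that
$\sqrt{\log T}\le\rho\le2\sqrt T$.  We set $\lambda=\log\rho$ and write
$F\lesssim F'$ for $F\le C\lambda^CF'$.  The $\ell^k$ norms
$\|\cdot\|_k$ are not normalized, and $\|\cdot\|=\|\cdot\|_2$.

The in-plane transition probability obeys $g_t(y,z)\le C/t$.  For
$M\le\sqrt T$, the probability of travelling a distance $M\sqrt T$
within time $T$ is at most $Ce^{-cM^2}$ \cite{delmotte}.  One of the two
halves of such a walk must cover half that distance.  Bounding the
other half by $C/T$ and using reversibility, we get
\begin{equation}
  \label{eq:exit}
  {\rm Prob}\,[\text{travel }M\sqrt T,\text{ end at }x]
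  \le Ce^{-cM^2}/T .
\end{equation}

For a bond potential $\mathcal A_{yz}=-\mathcal A_{zy}$ let
$(\nabla_{\!\mathcal A}u)_{yz}=e^{i\mathcal A_{yz}}u_z-u_y$.  Let
$H[\mathcal A]$ be the operator with quadratic form
$\frac12\sum_e\omega_e|\nabla_{\!\mathcal A}u|_e^2$.  Its heat kernel is
the sum over walks weighted by $\exp(i\sum\mathcal A)$, so
\begin{equation}
  \label{eq:dia}
  |e^{-tH[\mathcal A]}(y,z)|\le g_t(y,z).
\end{equation}
We write $\curl\mathcal A$ for the counterclockwise sum around a
plaquette.  If $\curl\mathcal A=\theta q$, Stokes' formula gives
\begin{gather}
  \label{eq:fourier}
  P(x,n,T)=\int_{-\pi}^{\pi}\frac{d\theta}{2\pi}\,
  e^{-in\theta}K_\theta(x),\\
  \label{eq:K}
  K_\theta(x)=e^{-i\sum_{\gamma_x}\mathcal A}\,e^{-TH[\mathcal A]}(0,x).
\end{gather}

The following gauge will be used repeatedly.  Given charges $\xi_p$
inside a square of side $\ell$, let $\psi=G\xi$ vanish outside it and
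solve $\sum_{p'}(\psi_p-\psi_{p'})/\omega_e=\xi_p$ inside.  Here $e$ is
the bond separating $p$ from its neighbor $p'$.  Define $A$ by
$\omega_eA_e=\psi_p-\psi_{p'}$, with $p$ to the left of $e$.  Then
$\curl A=\xi$ in the square, and for every antisymmetric $J$
\begin{equation}
  \label{eq:parts}
  \sum_e\omega_eA_eJ_e=\sum_p\psi_p\,(\curl J)_p .
\end{equation}
In particular $\omega A$ is divergence free, and
$\sum_e\omega_eA_e^2=(\xi,G\xi)$.

A superscript $0$ marks the same objects built with $\omega_e=1$.  By
the method of images and the standard Green function estimates
\cite{lawler}, a unit charge at $p$ produces
\begin{equation}
  \label{eq:grad}
  |A^0_e|\le C/(1+|e-p|).
\end{equation}
Young's inequality then gives $\|A^0\|_4\le C\ell^{1/2}\|\xi\|$ for any
$\xi$.

Talagrand's inequality \cite{talagrand} states that a convex function of
independent bounded variables, with Lipschitz constant $K$, deviates
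from its mean by $Kt$ with probability at most $Ce^{-ct^2}$.  For
$\xi=q-m$, Eq.~\rf{eq:grad} gives $\overline{(A^0_e)^4}\le C\log^2\ell$.
Hence for $\ell\le T$
\begin{equation}
  \label{eq:A4}
  \|A^0\|_4\le C\sqrt{\ell\log T}
\end{equation}
except with probability $CT^{-5}$.

We first show that large $\theta$ do not contribute.  As in the study
of Lifshitz tails in a random magnetic field \cite{nakamura}, we bound
the energy from below square by square.  Let $Q$ have
$\ell\times\ell$ sites, with $T^{1/10}\le\ell\le\sqrt T$.  Let $A^Q$ be
the potential $A^0$ of the full charges $q$ in $Q$.  With
$\mu_\ell=|m|\ell+\sqrt{\log T}$, we claim that
\begin{equation}
  \label{eq:AQ}
  \|A^Q\|_4\le C\ell^{1/2}\mu_\ell,\qquad \|A^Q\|\ge c\,\ell\mu_\ell
\end{equation}
except with probability $CT^{-5}$.

The first bound is \rf{eq:A4} together with Young's inequality for the
constant charge $m$.  For the second, $\|A^Q\|=\|(G^0)^{1/2}q\|$ has
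Lipschitz constant $C\ell$, and its mean is at least $c|m|\ell^2$ by
Jensen's inequality.  So $\|A^Q\|\ge c|m|\ell^2-C\ell\sqrt{\log T}$ with
the required probability.  Now let $\Pi$ project on the modes with
Laplacian eigenvalue above $1/\ell$.  The smaller quantity
$\|\Pi(G^0)^{1/2}q\|$ has Lipschitz constant $\sqrt\ell$ and mean square
at least $v\tr\Pi G^0\ge c\ell^2\log\ell$.  So also
$\|A^Q\|\ge c\ell\sqrt{\log T}$.  A convex combination of the two lower
bounds proves the claim.

At most $CT^{5/2}$ such squares meet $[-T,T]^2$.  Discarding samples of
probability $CT^{-5/2}\le C\rho^{-4}$, we may assume \rf{eq:AQ} for all
of them.

Suppose $1/S\le|\theta|\le T^{-1/4}$.  Let $\ell$ be the largest integer
with $|\theta|\ell\mu_\ell\le\epsilon$, where $\epsilon$ is a small
constant.  It lies in the allowed range, and
$|\theta|\ell\mu_\ell\ge\epsilon/4$.  Inside $Q$ use the gauge
$a=\theta A^Q$, and split $u=u_0+u'$ into its mean and the rest.  Then
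\begin{equation}
  \nabla_{\!a}u=\nabla u'+iau_0+O(a^2|u_0|+|a||u'|).
\end{equation}
The first two terms are orthogonal by \rf{eq:parts}.  By \rf{eq:AQ} and
the Sobolev inequality $\|u'\|_4\le C\ell^{1/2}\|\nabla u'\|$, the last
has norm at most $C\epsilon(\|a\||u_0|+\|\nabla u'\|)$.  For small
enough $\epsilon$ we obtain
\begin{equation}
  \|\nabla_{\!a}u\|^2\ge\tfrac12\big(\|\nabla u'\|^2+\|a\|^2|u_0|^2\big)
  \ge\frac{c}{\ell^2}\|u\|^2 ,
\end{equation}
where we used Poincar\'e's inequality and $\|a\|\ge c\epsilon$.
Moreover $\ell\mu_\ell\ge\ell^2S/T$, so that $\ell^{-2}\ge|\theta|S/T$.

Suppose next $T^{-1/4}\le|\theta|\le\pi$, and take
$\ell=\lceil T^{1/10}\rceil$.  Since $A^Q\ne0$, the square contains a
dislocation.  Going around it from a corner $y$ gives
$|e^{i\theta}-1||u_y|\le2\|\nabla_{\!a}u\|$.  Elsewhere in $Q$, $|u|$
differs from $|u_y|$ by at most $\sqrt{2\ell}\,\|\nabla_{\!a}u\|$.  Thus
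$\|u\|^2\le C\ell^2(\theta^{-2}+\ell)\|\nabla_{\!a}u\|^2$, and the
prefactor is at most $CT^{7/10}$.

Tile the plane by such squares, drop the bonds between them, and use
$\omega_e\ge\omega_-$.  This bounds from below the spectrum of
$H[\mathcal A]$ restricted to $[-T,T]^2$.  We apply the spectral bound
to the middle third of the time interval and \rf{eq:dia} to the outer
thirds.  Walks which leave $[-T,T]^2$ are covered by \rf{eq:exit}.  For
$1/S\le|\theta|\le\pi$ the result is
\begin{equation}
  \label{eq:tail}
  |K_\theta(x)|\le\frac CT\exp\big[-c\min(|\theta|S,\,T^{3/10})\big].
\end{equation}

For small $\theta$ we need a single large box $\Lambda=[-L,L]^2$, with
$L=\lceil\lambda\sqrt T\rceil$.  From now on $\xi=q-m$, and $G,\psi,A$
refer to $\Lambda$.  In the second setting we condition on
$(|q|,\omega)$ whenever $G$ is involved.  This makes $G$ nonrandom and
leaves the $\xi_p$ independent and centered.  We require three
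properties of the sample, each of which fails with probability at most
$C\rho^{-4}$.

The first bounds the potential.  Meyers' estimate states that
$\|A\|_r\le C\|A^0\|_r$ for some $r\in(2,4]$ depending only on
$\omega_\pm$.  To recall why, the operator
$\mathcal K=\nabla G^0\nabla^*$ is a projection in $\ell^2$ and is
bounded in $\ell^4$ uniformly in $L$ \cite{biskup}.  By interpolation
its $\ell^r$ norm is close to 1 for $r$ close to 2, and we can iterate
$\nabla\psi=\mathcal K(1-\omega_-/\omega)\nabla\psi+\omega_-\nabla\psi^0$.
For uniform rates simply take $r=4$.  Put $\alpha=1/2-1/r$.  H\"older's
inequality gives $\|A\|_r\le CL^{2/r}\|\xi\|$ for any $\xi$, and
\rf{eq:A4} gives
\begin{equation}
  \label{eq:good1}
  \|A\|_r\lesssim T^{1/r}\sqrt{\log T},\qquad
  \|A\|\lesssim\sqrt{T\log T}.
\end{equation}

The second property is that the stream function and the closing term
$\Gamma_x=\sum_{\gamma_x}A$ carry no factor $\sqrt{\log T}$:
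\begin{equation}
  \label{eq:good2}
  \|\psi\|_\infty+\max_{x\in\Lambda}|\Gamma_x|\lesssim\sqrt T .
\end{equation}
We use Dudley's chaining bound \cite{vershynin}.  Let $F_x$ be linear in
$\xi$ and vanish at one point of the box.  If the coefficient vector of
$F_x-F_y$ has norm at most $CL(|x-y|/L)^{2\alpha}$, then
$\max|F|\le CL(1+t)$ except with probability $Ce^{-t^2}$.  We take
$t=2\sqrt\lambda$.  For $\psi$ the hypothesis follows from Morrey's
inequality $|F_x-F_y|\le C|x-y|^{2\alpha}\|\nabla F\|_r$ and
$\|A\|_r\le CL^{2/r}\|\xi\|$.  The same argument covers
$\Gamma-\Gamma^0$, whose gradient is the curl free field $A-A^0$.

It remains to check $\Gamma^0$.  Join $y$ to $x$ by a shortest path of
$j$ bonds which follows the straight segment.  Then
$\Gamma^0_x-\Gamma^0_y$ is the sum of $A^0$ along this path plus the
flux through a thin triangular loop.  The winding numbers of that loop
are bounded, and they vanish outside $CjL$ plaquettes.  By
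\rf{eq:grad}, the squared coefficients of the sum along the path add up
to at most
\begin{equation}
  \label{eq:path}
  C\sum_{e,e'}\log\frac{CL}{1+|e-e'|}\le Cj^2\log\frac{CL}{j}\le CjL .
\end{equation}
Since $2\alpha\le1/2$, this proves \rf{eq:good2}.

The third property identifies the energy shift.  Put $\kappa=\sigma/T$
and write $\psi_p\xi_p-\kappa=W_p+V_p$, where inside $\Lambda$
\begin{align}
  W_p&=\sum_{p'\ne p}G_{pp'}\xi_p\xi_{p'}+\frac\kappa v(\xi_p^2-v),\\
  V_p&=(G_{pp}-\kappa/v)\,\xi_p^2 .
\end{align}
Outside $\Lambda$ we set $W=0$ and $V=-\kappa$.  As $G\le\omega_+G^0$,
we have $|V|\le C\log T$ and $\tr G^2\le CL^4$.  Define
$\|W\|_*^2=(W,(L^{-2}-\Delta)^{-1}W)$, with $\Delta$ the lattice
Laplacian.  Then
\begin{equation}
  \label{eq:good3}
  \|W\|_*\lesssim T\sqrt{\log T}.
\end{equation}
Indeed, each of the two parts of $W$ is a multilinear form of degree at
most two in independent, bounded, centered variables.  Since
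$\|\delta_p\|_*^2\le C\log L$, the squared norms of its coefficients sum
to at most $CL^4\log L$.  By symmetrization and hypercontractivity
\cite{delapena}, the $k$th moment of its norm is at most
$(CkL^2\sqrt{\log L})^k$.  Markov's inequality with $k=4\lambda$ gives
\rf{eq:good3} for each part.

The sample is now fixed.  Let $|\theta|\le\lambda^2/S$, and put
$a=\theta A$, $b=m\theta$ and $B_{yz}=b\,(y\times z)/2$.  Then
$\curl(B+a)=\theta q$ in $\Lambda$, and $|b|\lesssim1/T$.  For
$x\in\Lambda$ the phase in \rf{eq:K} is at most
$|\theta\Gamma_x|+C|b|L\lesssim1/\rho$.  Walks which leave $\Lambda$
contribute $Ce^{-c\lambda^2}/T$.  Therefore, for all $x$,
\begin{equation}
  \label{eq:gauge}
  |K_\theta(x)-e^{-TH[B+a]}(0,x)|\lesssim1/\rho T .
\end{equation}

We compare $H=H[B+a]$ with $H'=H[B]+\kappa\theta^2/2$ by Duhamel's
formula,
\begin{equation}
  (e^{-TH'}-e^{-TH})(0,x)=\int_0^T\! ds\,(u,(H-H')w),
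\end{equation}
where $u=e^{-sH}\delta_0$ and $w=e^{-(T-s)H'}\delta_x$.  From
\rf{eq:dia} and the spectral theorem,
$\|\nabla_{\!B+a}u\|\le Cs^{-1/2}\|e^{-sH/2}\delta_0\|\le C/s$.  Removing
$a$ from the gradient costs $\|a\|\|u\|_\infty$, and $\|a\|\lesssim1$.
Thus
\begin{equation}
  \label{eq:u}
  \|u\|_k\le Cs^{1/k-1},\qquad \|\nabla_{\!B}u\|\lesssim1/s ,
\end{equation}
and the same holds for $w$ with $T-s$ in place of $s$.

Let $\phi_y=u_y^*w_y$ and $\Phi_{yz}=u_y^*e^{iB_{yz}}w_z$.  Expanding
$1-e^{ia}$, we write the integrand as $I_1+I_2+I_3$, with
\begin{align}
  I_1&=-\frac i2\sum_{y,z}\omega_{yz}a_{yz}\Phi_{yz},\\
  I_2&=\frac14\sum_{y,z}\omega_{yz}a_{yz}^2\Phi_{yz}
  -\frac{\kappa\theta^2}{2}\sum_y\phi_y ,
\end{align}
and $|I_3|\le C\sum|a|^3|\Phi|$.  The double sums run over ordered pairs
of neighbors.  Put $s_-=\min(s,T-s)$ and
$\tau=T(\log T)^{-1/(2\alpha)}$, so that \rf{eq:good1} reads
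$\|a\|_r\lesssim\rho^{-1}\tau^{-\alpha}$.

Consider first the ends of the time interval, $s_-<\tau$.  We have
\begin{equation}
  \label{eq:Phi}
  \Phi_{yz}=\phi_y+u_y^*(\nabla_{\!B}w)_{yz}
  =\phi_z+w_z(\nabla_{\!B}u)_{zy}^* .
\end{equation}
Because $\omega a$ is divergence free, $\phi$ drops out of $I_1$
whichever form is used.  We put the gradient on the function which has
evolved longer.  H\"older's inequality and \rf{eq:u} give
\begin{equation}
  |I_1|\lesssim\frac{\|a\|_rs_-^{\alpha-1}}{T},\quad
  \sum a^2|\Phi|\le\frac{C\|a\|_r^2s_-^{2\alpha-1}}{T}.
\end{equation}
Also $\sum|\phi|\le C/T$ and $\kappa\theta^2\tau\lesssim\rho^{-2}$.  So
the ends contribute $\lesssim1/\rho T$ to the integral of $I_1+I_2$.
The same estimate disposes of $I_3$ at all times, since
$\int_0^T|I_3|\,ds\le C\|a\|_r^3T^{2\alpha-1}\lesssim1/\rho T$.

For $s_-\ge\tau$ we pass to the stream function, as is customary for
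diffusion in incompressible flows \cite{fannjiang}.  By \rf{eq:parts},
$I_1=-(i\theta/2)\sum_p\psi_p(\curl J)_p$ with
$J_{yz}=\Phi_{yz}-\Phi_{zy}$.  The current $J$ is gauge invariant.  On a
given plaquette with corners $1,2,3,4$ we may therefore take $B$ to
vanish on three bonds and equal $b$ on the fourth.  Up to terms of
order $|b||u||w|$,
\begin{multline}
  \curl J=(u_1-u_3)^*(w_2-w_4)\\
  +(u_2-u_4)^*(w_3-w_1).
\end{multline}
Each factor is a gradient.  Consequently
\begin{align}
  |I_1|&\le C|\theta|\|\psi\|_\infty
  \big(\|\nabla_{\!B}u\|\|\nabla_{\!B}w\|+|b|\|u\|\|w\|\big)\nonumber\\
  &\lesssim1/\rho Ts_- .\label{eq:I1}
\end{align}

To treat $I_2$, identify each plaquette with its lower left corner.
Multiplying the equation for $\psi$ by $\phi\psi$ and summing by parts
yields
\begin{multline}
  \label{eq:energy}
  \sum_e\omega_eA_e^2\,\frac{\phi_p+\phi_{p'}}2=\sum_p\psi_p\xi_p\phi_p\\
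  -\sum_eA_e\frac{\psi_p+\psi_{p'}}2(\phi_p-\phi_{p'}).
\end{multline}
By \rf{eq:u} and \rf{eq:Phi}, the $\ell^2$ norms of
$\Phi_{yz}-\phi_y$, $\nabla\phi$ and $\phi/L$ are all $\lesssim1/Ts_-$.
Replace $\Phi$ in $I_2$ by $(\phi_p+\phi_{p'})/2$, bounding the error
with $\|A^2\|\le C\|\psi\|_\infty\|A\|$.  Then apply \rf{eq:energy} and
$|\sum W\phi|\le\|W\|_*(\|\nabla\phi\|+\|\phi\|/L)$.  We find
\begin{align}
  \Big|I_2-\frac{\theta^2}2\sum V\phi\Big|
  &\lesssim\frac{\theta^2(\|\psi\|_\infty\|A\|+\|W\|_*)}{Ts_-}\nonumber\\
  &\lesssim\frac{\sqrt{\log T}}{\rho^2Ts_-}\le\frac1{\rho Ts_-}.
  \label{eq:I2}
\end{align}

Integrating \rf{eq:I1} and \rf{eq:I2} over $s_-\ge\tau$ costs only
$\log(T/\tau)\le C\lambda$.  For the remaining term choose
$M\le\lambda$, and let $V_M$ be $V$ restricted to $|p|<M\sqrt T$.
Inside this disc use $\|\phi\|\le C/T\sqrt{s_-}$, and outside it use
\rf{eq:exit}.  Together with \rf{eq:gauge} we arrive at
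\begin{multline}
  \label{eq:compare}
  T\big|K_\theta(x)-e^{-\sigma\theta^2/2}e^{-TH[B]}(0,x)\big|\\
  \le\frac{C\lambda^C}{\rho}
  +C\theta^2T\Big(\frac{\|V_M\|}{\sqrt T}+e^{-cM^2}\log T\Big).
\end{multline}

Our conditions on the sample are static.  The same squares and the same
box give \rf{eq:tail} and \rf{eq:compare} at all times between $T$ and
$2T$, with other constants.  For $T=2^j$ the conditions fail with
probability at most $C/j^2$.  By the Borel--Cantelli lemma, both
estimates hold at all large times in almost every sample.

The two settings now part ways.  For uniform rates
$G_{pp}=(2\pi)^{-1}\log d_p+O(1)$, where $d_p$ is the distance from $p$
to the nearest plaquette outside $\Lambda$ \cite{lawler}.  With
$M=\lambda$ this gives $\|V_M\|\lesssim\sqrt T$, so the right side of
\rf{eq:compare} is $\lesssim1/\rho$.

We still have to replace the lattice kernel by \rf{eq:levy}.  Let
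$D_1=\partial_1-iby_2/2$ and $D_2=\partial_2+iby_1/2$.  Then
$H[B]=\sum_j(1-\cosh D_j)$, whereas
$\partial_t\mathcal M_b=\frac12\sum_jD_j^2\mathcal M_b$.  The number
$\beta=(b/2)\coth(bt/2)$ lies between $|b|/2$ and $|b|/2+1/t$, and
\begin{equation}
  |D_j^4\mathcal M_b|\le C\beta^3e^{-\beta|y|^2/4}/\cosh(bt/2).
\end{equation}
By Taylor's formula, for $t\ge t_0=\sqrt T$ the residual
$(\partial_t+H[B])\mathcal M_b$ is at most $C/t^2$ in $\ell^1$ and
$C/t^3$ in $\ell^\infty$.

At time $t_0$ each of the two kernels is within $C|b|t_0$ in $\ell^1$ of
its value at $b=0$.  For $\mathcal M_b$ this is explicit, and for the
walk it holds because the signed area has variance $t_0^2/4$.  At $b=0$
the kernels differ by $C/t_0$ in $\ell^1$, by the ordinary local limit
theorem \cite{lawler}.  We propagate these errors to time $T$ with
\rf{eq:dia}, using the $\ell^1$ bounds before $T/2$ and the
$\ell^\infty$ bound afterwards.  This gives
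\begin{equation}
  |e^{-TH[B]}(0,x)-\mathcal M_b(x,T)|
  \le C\,\frac{1+|b|T}{T^{3/2}}\lesssim\frac1{\rho T}.
\end{equation}

Thus the integrands of \rf{eq:P0} and \rf{eq:fourier} differ by
$\lesssim1/\rho T$ for $|\theta|\le\lambda^2/S$.  For larger $\theta$
the first is at most $Ce^{-c|\theta|S}/T$ and the second obeys
\rf{eq:tail}.  Integration over $\theta$ proves \rf{eq:main1}, our
first result.

To see that its exponent is optimal we look at the tilt of the cloud.
Let $(X,Y)$ be the position of the tracer, and let $\chi$ indicate that
the walk stays in $\Lambda$.  The tilt
$\Xi=\VEV{\chi X_Tn}=\sum_ph_pq_p$ is linear in the charges, with
$h_p=\VEV{\chi X_T\nu_p}$.  If $p_2$ is the ordinate of the center of
$p$, Stokes' formula gives
\begin{equation*}
  \sum_pp_2\nu_p=-\frac12\int_0^T\!Y^2dX+\frac{X_TY_T^2}6
  +O(X_T^2+Y_T^2).
\end{equation*}
Multiply by $\chi X_T$ and average.  By the Cauchy--Schwarz inequality
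the factor $\chi$ changes the average by $o(T^2)$, so
$\sum_pp_2h_p=-T^2/4+T^2/6+o(T^2)$.  Hence $\|h\|\ge cT^2/L^2$.  By the
Paley--Zygmund inequality, $\Xi$ differs from any given number by at
least $cT/\lambda^2$ with probability at least $c$.

Large $n$ cannot be responsible for this.  When $\chi=1$, $n$ is the sum
of $m(y\times z)/2+A_{yz}$ along the walk, minus $\Gamma_x+O(L)$.  The
sum is a martingale, since this field is divergence free.
Equations~\rf{eq:grad} and \rf{eq:path} give
$\overline{|A_e|^k}\le C_k(\log T)^{k/2}$ and
$\overline{|\Gamma_x|^k}\le C_kL^k$.  Burkholder's inequality
\cite{burkholder} then gives $\overline{\VEV{\chi|n|^k}}\le C_kS^k$.
For large $k$ it follows that $|n|>\rho^\delta S$ contributes
$o(T/\lambda^2)$ to $\Xi$ in mean absolute value.

In the remaining range, $x\in\Lambda$ and $|n|\le\rho^\delta S$,
dropping $\chi$ costs $CL\rho^\delta Se^{-c\lambda^2}=o(T/\lambda^2)$.
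Let $P_1$ be nonrandom and $\mathcal E=TS\sup|P-P_1|$.  Over this range
the sums of $x_1nP$ and $x_1nP_1$ differ by at most
$C\lambda^3\rho^{1+2\delta}T\mathcal E$, and the second sum is a
nonrandom number.  Therefore
$\mathcal E\ge c\lambda^{-5}\rho^{-1-2\delta}$ with probability bounded
away from zero.  Since $\delta$ is arbitrary, optimality follows.

For disordered rates $B=0$, and we use two facts about stationary
ergodic conductances bounded above and below.  First, almost surely
$g_T(0,x)$ equals the in-plane Gaussian in \rf{eq:main2} up to
$o(1/T)$, and $\Sigma$ is the effective conductivity tensor of the
network $\omega_e$ \cite{taylor}.  The error is uniform in $x$ by
\rf{eq:exit}.  Second, in a network with effective conductivity
$\Sigma'$, the Green function of a ball of radius $R$ evaluated at its
center is almost surely asymptotic to
$\log R/(2\pi\sqrt{\det\Sigma'})$ \cite{andres}.

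Our $G$ belongs to the dual network with conductances $1/\omega_e$.  A
rotation by $90^\circ$ turns the fields of one network into the
currents of the other.  Hence $\det\Sigma'=1/\det\Sigma$, which is the
Keller--Dykhne duality \cite{keller}.

Fix $M$.  For $|p|<M\sqrt T$, $G_{pp}$ lies between the Green functions
of the balls of radii $L/2$ and $4L$ around $p$.  Call $p$ exceptional
if its Green function departs from the asymptotic form by more than
$\delta\log R$ for some $R\ge R_0$.  By the ergodic theorem the density
of exceptional plaquettes tends to zero as $R_0\to\infty$, and on them
$|V|\le C\log T$.  On the others $|V|\le C\delta\log T$ for large $T$,
provided $\sigma$ is given by \rf{eq:sigma}.  It follows that
$\|V_M\|=o(\sqrt T\log T)$ almost surely.

For bounded $\theta S$ the right side of \rf{eq:compare} is therefore
$O(e^{-cM^2})+o(1)$.  As $M$ is arbitrary, the left side tends to zero
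uniformly in $x$.  By \rf{eq:tail}, the range $|\theta|S>k$ contributes
at most $Ce^{-ck}+o(1)$ to $TSP$.  Letting $T$ and then $k$ go to
infinity proves \rf{eq:main2}, our second result.

In summary, almost every sample develops the same cloud, down to the
population of a single layer.  For uniform rates its vertical profile
is L\'evy's area law broadened by a Gaussian.  The variance of
\rf{eq:P0} at fixed $x$ is
\begin{equation}
  \frac{m^2}{12}(T^2+|x|^2T)+\frac v{4\pi}T\log T ,
\end{equation}
which contains the two formulas of Ref.~\cite{GL}.  On the axis the two
terms balance when $T/\log T=3v/\pi m^2$.  We also obtain quantities
which no variance determines.  For example, the probability of return
to the starting point is almost surely
\begin{equation}
  P(0,0,T)\simeq
  \begin{cases}
    \big(\pi T^{3/2}\sqrt{2f\log T}\big)^{-1},& m=0,\\
    (4|m|T^2)^{-1},& m\ne0 .
  \end{cases}
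\end{equation}

To apply these results one has to keep in mind that the model, like
that of Ref.~\cite{GL}, neglects the slope of the layers.  Constantin
and Ho\l yst \cite{comment} pointed out that on the true curved surface
the normal displacement cannot outrun diffusion.  Our theorems concern
the layer number in the flat model and do not contradict this bound.
As a rough estimate, with layer spacing $d$ in lattice units the
squared slope across the cloud is $d^2(m^2T+v\log T)$.  The model
should apply while this is small.  For a neutral sample with
$d^2f\ll1$ that is an exponentially long time.

We end with the limits of what has been proved.  The charges were
independent, so dislocations bound in pairs are not covered.  The rates
were bounded away from zero, which excludes perfectly reflecting cores,
and disordered rates were treated only for neutral samples.  Finally,
our constants depend on $v_0$, so we do not determine how long a very
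dilute sample takes to reach the asymptotic regime.

\end{document}
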